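\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Convolution kernels and conformal fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study singular integrals on self conformal sets of dimension $s<d$ in $\Rd$ with the open set condition. Suppose that no piece of the set lies in an analytic hypersurface and that the system is not conjugate to a self similar one of arithmetic type. We prove that the maximal singular integral of \emph{every} nonzero continuous kernel homogeneous of degree $-s$ is then infinite almost everywhere. The same holds for every odd Calder\'on--Zygmund kernel, homogeneous or not, unless it is $o(|z|^{-s})$ at the origin. These results also apply to all hyperbolic Julia sets and convex cocompact limit sets that are not contained in a circle or a sphere.
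\end{abstract}

\maketitle

\section{Introduction}
If $K$ is a kernel of size $|z|^{-s}$ and $\mu$ is an $s$-dimensional Ahlfors--David regular measure in $\Rd$, the integral
$$T(f)(x)=\int K(x-y)f(y)\,d\mu(y)$$
does not converge absolutely, and any good behaviour of $T$ is due to cancellation. On uniformly rectifiable sets all smooth odd Calder\'on--Zygmund kernels cancel well enough to be bounded in $L^2(\mu)$, and David and Semmes \cite{DS} proved that no other regular sets have this property. Thus on a fractal some kernels are unbounded. It is much harder to say which ones.

The answer is known for the Riesz kernel $z/|z|^{s+1}$. Its boundedness forces $s$ to be an integer by a theorem of Vihtil\"a \cite{V}. It then forces uniform rectifiability, by \cite{MMV} for $s=1$, by \cite{NToV} for $s=d-1$, and by the recent preprint \cite{O} in the remaining cases. A few other kernels behave in the same way, see \cite{CMPT}. On the other hand, there are homogeneous kernels which behave well on certain purely unrectifiable sets \cite{Hu,JN1,JV}, and David \cite{D} and Chousionis \cite{C} constructed odd kernels which are bounded on classical self similar Cantor sets. So the irregularity of a set does not by itself prevent cancellation.

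Chousionis and Urba\'nski \cite{CU} looked for results which hold for whole classes of kernels on natural fractals. For real analytic homogeneous kernels and separated, rotation free self similar sets they showed that the maximal operator $T^*$ is unbounded in $L^\infty$. Under a stronger separation condition they obtained almost everywhere divergence of the principal values. Extending a criterion of \cite{CM}, they also proved that on a separated self similar set $T^*(1)=\infty$ almost everywhere for a dense set of homogeneous kernels. That criterion asks for the non-vanishing of a certain integral, which has to be checked kernel by kernel. We know of no fractal in the literature on which all homogeneous kernels are shown to be unbounded.

We prove here that this is the rule among conformal fractals. Apart from sets with a piece in a hypersurface, the only possible exceptions are conformal images of self similar sets whose linear parts lie in a proper closed subgroup of $\R_+\times SO(d)$. We call these arithmetic. Theorem \ref{main} shows that on all the others $T^*(1)=\infty$ almost everywhere in each of the following two cases:
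\begin{itemize}
\item $K$ is any nonzero continuous kernel which is homogeneous of degree $-s$;
\item $K$ is any odd Calder\'on--Zygmund kernel with $\limsup_{z\to0}|z|^s|K(z)|>0$.
\end{itemize}
In particular, such a set carries no bounded odd convolution operator which is actually singular. By Corollary \ref{examples} this covers self conformal sets with the open set condition, hyperbolic Julia sets and limit sets of convex cocompact groups. The first statement also holds for the Apollonian gasket. A concrete example is the Julia set of $z^2-1$ with the kernel $\Omega(z/|z|)|z|^{-s}$, where $\Omega\not\equiv0$ is an arbitrary continuous function. We do not treat arithmetic sets, which include the rotation free sets of \cite{CU}; there both statements can fail, see Remark \ref{sharp}. For kernels which are not odd we need homogeneity under at least one dilation.

The proof has two parts. An ergodic argument shows that the tangent measures of the set form a family which is invariant under all rotations and dilations. This reduces the problem to the kernels $Y(z/|z|)|z|^{-s+i\tau}$, with $Y$ a spherical harmonic. The main new idea is in the second part. If such a kernel cancels on the set, then the second derivative of a nonlinear symmetry produces a kernel, less singular by one order, whose potential agrees with a polynomial on the support of the tangent measures. Iterating, we obtain potentials which vanish on the support to arbitrarily high order. A moment argument on segments joining points of the support then gives a contradiction. No rectifiability theorem for singular integrals is used.

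Several of our tools are borrowed. Blowing up a measurable object to make it smooth, together with the distinction between linear and nonlinear systems, comes from the rigidity theory of conformal repellers \cite{S3,MPU}. For Kleinian groups, Lemma \ref{dense} is close to known results on the frame flow, see \cite{W}. Reflectionless blow-ups were developed by Jaye and Nazarov \cite{JN2}, and suppressed kernels are due to Nazarov, Treil and Volberg \cite{NTV2}. We also use the touching point argument of \cite{V} and a uniqueness argument of M. Riesz \cite{Rz}.

Section \ref{sec:not} contains the definitions, and Section \ref{sec:tan} studies tangent measures. In Section \ref{sec:main} we state the main theorem and reduce it to kernels of complex homogeneity, which are treated in Section \ref{sec:core}. Section \ref{sec:ex} verifies the hypotheses for the examples above.

\section{Notation and Setting}\label{sec:not}
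Throughout, $d\ge2$ and $0<s<d$. Let $G$ be the group of linear maps $A=rO$ with $r>0$ and $O\in SO(d)$, and write $|A|=r$. A \emph{conformal map} is a smooth injective map $g$ from a connected open subset of $\Rd$ into $\Rd$ with $g'(x)\in G$ everywhere. It is holomorphic if $d=2$ and M\"obius if $d\ge3$. A uniformly bounded sequence of conformal maps on a ball, with derivatives bounded below at the centre, has a subsequence which converges locally uniformly, with all derivatives, to a conformal map. For a conformal map $\psi$ we have the classical formula
\begin{equation}\label{second}
(\psi')^{-1}\psi''(u,v)=2\big((b\cdot u)v+(b\cdot v)u-(u\cdot v)b\big),\qquad b=\tfrac12\nabla\log|\psi'|.
\end{equation}
In particular, the real analytic field $b$ vanishes identically only if $\psi$ is affine.

For a measure $\sigma$ and a conformal map $g$ we put
$$g_\#\sigma(E)=\int_{g^{-1}(E)}|g'|^s\,d\sigma,\qquad \sigma_{x,r}(E)=r^{-s}\sigma(x+rE).$$
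Thus $g_\#(\h^s\lfloor E)=\h^s\lfloor g(E)$. Convergence of measures always means weak convergence. If $x_n\to x$, $r_n\to0$ and $g$ is defined near $x$, then
\begin{equation}\label{chain}
\sigma_{x_n,r_n}\to\nu\quad\Longrightarrow\quad (g_\#\sigma)_{g(x_n),r_n}\to g'(x)_\#\nu .
\end{equation}
A conformal map $g$ on $U$ is a \emph{symmetry} of $\sigma$ if $g_\#(\sigma\lfloor U)=\sigma\lfloor g(U)$.

Fix $C_0>0$ and let $\M$ be the compact metrizable space of measures satisfying $\sigma(B(x,r))\le C_0r^s$ for all $x$ and $r$. Let $\mu\in\M$ be nonzero, with compact support $J$. We fix an open ball $B_0$ with centre $o\in J$ and a countable family $\cS$ of symmetries of $\mu$ defined on $B_0$. Let $\cS_0=\{g\in\cS:g(B_0)\subset B_0\}$.

\begin{df}
A ball $B(x,r)$ is \emph{$c$-rich} if it contains $g(B_0)$ for some $g\in\cS$ with $|g'(o)|\ge cr$. A point $x$ is \emph{conical} if there are $c>0$ and $r_n\to0$ such that the balls $B(x,r_n)$ are $c$-rich. We call $\mu$ a \emph{conformal fractal measure} if $\mu$-a.e. point is conical and no nonempty relatively open subset of $J$ lies in a real analytic hypersurface. It is \emph{uniform} if there is $c>0$ such that all balls $B(x,r)$ with $x\in J$ and $r\le1$ are $c$-rich.
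\end{df}

\begin{df}
We call $\mu$ \emph{arithmetic} if there are a conformal map $\phi$ on $B_0$ and a proper closed subgroup $H$ of $G$ such that, for every $g\in\cS_0$, the map $\phi g\phi^{-1}$ is affine with linear part in $H$.
\end{df}

\begin{df}
A continuous function $K:\Rd\setminus\{0\}\to\C$ is a \emph{singular kernel} if $|K(z)|\le C|z|^{-s}$ and $\limsup_{z\to0}|z|^s|K(z)|>0$. It is \emph{periodic} if $K(\lambda z)=\lambda^{-s}K(z)$ for some $\lambda>1$ and all $z$. A \emph{Calder\'on--Zygmund (CZ) kernel} is a function such that, for some $\alpha\in(0,1]$,
$$|K(z)|\le C|z|^{-s},\qquad |K(z)-K(z')|\le C|z-z'|^\alpha|z|^{-s-\alpha}\quad\text{if }|z-z'|\le|z|/2.$$
\end{df}

Every nonzero continuous kernel homogeneous of degree $-s$ is singular and periodic. We write $K^A(z)=|A|^sK(Az)$ for $A\in G$, and
$$T_\e(f)(x)=\int_{|x-y|>\e}K(x-y)f(y)\,d\mu(y),\qquad T^*(f)=\sup_{\e>0}|T_\e(f)|.$$
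Finally, we fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $[0,\frac12]$ and $\eta=1$ on $[1,\infty]$, and we put $\eta_r(z)=\eta(|z|/r)$.

\section{Tangent measures of conformal fractals}\label{sec:tan}
In Sections \ref{sec:tan}--\ref{sec:core}, $\mu$ is a conformal fractal measure which is not arithmetic.

A \emph{chart} of $\nu\in\M$ is a conformal map $\phi$ on $B_0$ such that $\nu\lfloor\phi(B_0)=\phi_\#(\mu\lfloor B_0)$. Suppose that $r_n\to0$ and the balls $B(x,r_n)$ are $c$-rich, with corresponding maps $g_n\in\cS$. Along a subsequence,
\begin{equation}\label{blow}
\mu_{x,r_n}\to\nu,\qquad \phi_n:=(g_n-x)/r_n\to\phi,
\end{equation}
and $\phi$ is a chart of $\nu$. On compact subsets of $B_0$ we have $|g_n'|\approx r_n$, while $\mu(B(x,r_n))\le C_0r_n^s$. Hence, if a Borel function $f$ is $\mu$-approximately continuous at $x$, as it is at almost every point, then
\begin{equation}\label{approx}
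f\circ g_n\to f(x)\quad\text{in $\mu$-measure on compact subsets of }B_0.
\end{equation}

\begin{lm}\label{nonflat}
\begin{enumerate}
\item[(i)] Let $U$ be connected and open, with $U\cap J\neq\emptyset$. A real analytic function on $U$ which vanishes on $J\cap U$ is zero. In particular, no nonzero polynomial vanishes on the support of a measure which has a chart.
\item[(ii)] If $x$ is conical, the limits of $(y-x)/|y-x|$ as $J\ni y\to x$ span $\Rd$.
\item[(iii)] If $\mu$ is uniform, there is $c>0$ such that
$$\mu\{y\in B(x,r):\dist(y,\Pi)\ge cr\}\ge cr^s$$
for all $x\in J$, $r\le1$ and all hyperplanes $\Pi$. The same holds, with a smaller $c$, at the points of the support of any limit of measures $\mu_{x_n,r_n}$ with $r_n\to0$.
\end{enumerate}
\end{lm}
\begin{proof}
If (i) failed for a real function, then that function or one of its derivatives would vanish on $J\cap U$ and have nonzero gradient at some point of $J\cap U$. Near this point $J$ would lie in an analytic hypersurface. If (ii) failed, the measure $\nu$ in \eqref{blow} would be supported on a hyperplane, contradicting (i). If (iii) failed for balls $B(x_n,r_n)$ with $c=1/n$, a limit $\phi$ of the corresponding maps $(g_n-x_n)/r_n$ would send $J\cap B_0$ into a hyperplane, again contradicting (i). The last assertion follows by weak convergence.
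\end{proof}

Let $\Gamma$ be the countable collection of all finite compositions of elements of $\cS$ and their inverses, on their natural domains, including the identity. Locally these maps are symmetries of $\mu$, so they preserve null sets.

\begin{lm}\label{dense}
Let $F$ be a Borel set with $\mu(F)>0$. For $\mu$-a.e. $x$, the set $\{g'(x):g\in\Gamma,\ g(x)\in F\}$ is dense in $G$.
\end{lm}
\begin{proof}
Let $Z(x)$ be the closure of this set in $G$. Then $Z(g(x))g'(x)=Z(x)$ for $g\in\Gamma$. The indicator function $f$ of $\{Z\neq\emptyset\}$ is $\Gamma$-invariant. By \eqref{approx}, for a.e. $x$ we have $f=f(x)$ a.e. on $B_0$. So $f$ is a.e. constant, and since $f=1$ on $F$, the set $Z(x)$ is nonempty for a.e. $x$.

The functions $f_A=\min\{1,\dist(A,Z(\cdot))\}$ are Borel and depend on $A\in G$ in a $1$-Lipschitz way. Let $x$ be a conical point at which $f_A$ is approximately continuous for a countable dense set of $A$, and take $g_n,\phi_n,\phi$ as in \eqref{blow}. Along a subsequence, for a.e. $y\in B_0$ we have $f_A(g_n(y))\to f_A(x)$ for all $A$. Let $g\in\cS_0$ and $\psi=\phi g\phi^{-1}$. For a.e. $y$ the same convergence holds with $g(y)$ in place of $y$. Moreover
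$$Z(g_n(y))=Z(g_n(g(y)))\,C_n,\qquad C_n=\phi_n'(g(y))\,g'(y)\,\phi_n'(y)^{-1}\to\psi'(\phi(y)).$$
Passing to the limit gives $Z(x)=Z(x)\psi'(\phi(y))$. By continuity, the closed subgroup $H=\{C\in G:Z(x)C=Z(x)\}$ contains $\psi'(p)$ for all $p\in E:=\phi(J\cap B_0)$ and all such $\psi$. It remains to prove that $H=G$.

If all the maps $\psi$ are affine, this holds because $\mu$ is not arithmetic. Otherwise take $\psi$ non-affine, with $b$ as in \eqref{second}. By Lemma \ref{nonflat}(i) and (ii), there is $p\in E$ with $b(p)\ne0$ at which the limiting secant directions $v$ of $E$ span $\Rd$. Since $\psi'(p)^{-1}\psi'(q)\in H$ for $q\in E$, the Lie algebra of $H$ contains $\psi'(p)^{-1}\psi''(p)(\cdot,v)$ for these $v$, and hence for all $v\in\Rd$. By \eqref{second}, $v=b(p)$ gives a nonzero multiple of the identity. The vectors $v\perp b(p)$ give the infinitesimal rotations of all planes containing $b(p)$, and these generate $\mathfrak{so}(d)$. As $G$ is connected, $H=G$.
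\end{proof}

For $x\in J$, let $\T_x$ be the set of all limits of $\mu_{x_n,r_n}$ with $x_n\to x$ and $r_n\to0$. Let $\T$ be the set of measures in $\bigcap_{x\in J}\T_x$ which have a chart.

\begin{lm}\label{tangent}
\begin{enumerate}
\item[(i)] For $\mu$-a.e. $x$, every $\nu\in\T_x$ which has a chart belongs to $\T$.
\item[(ii)] If $\nu\in\T$ and $A\in G$, then $A_\#\nu\in\T$.
\item[(iii)] Let $\phi$ be a chart of $\nu$ and let $p\in\phi(J\cap B_0)$. Then every $\sigma\in\T$ is a limit of $\nu_{p_n,r_n}$ for some $p_n\to p$ and $r_n\to0$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $x$ satisfy Lemma \ref{dense} for all $F$ in a countable base of nonempty relatively open subsets of $J$. Given $A\in G$ and $x'\in J$, choose $g_i\in\Gamma$ with $g_i(x)\to x'$ and $g_i'(x)\to A$. If $\nu\in\T_x$, then $g_i'(x)_\#\nu\in\T_{g_i(x)}$ by \eqref{chain}, and a diagonal argument gives $A_\#\nu\in\T_{x'}$. This proves (i) and (ii). For (iii), write $p=\phi(y)$ and apply \eqref{chain} to $(\phi'(y)^{-1})_\#\sigma\in\T_y$.
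\end{proof}

\section{Singular integrals on non-arithmetic fractals}\label{sec:main}

\begin{thm}\label{main}
Let $\mu$ be a non-arithmetic conformal fractal measure and let $K$ be a singular kernel. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $K$ is periodic, and either $\mu$ is uniform or $s$ is not an integer;
\item[(b)] $K$ is an odd CZ kernel and $\mu$ is uniform.
\end{enumerate}
Then $T^*(1)(x)=\infty$ for $\mu$-a.e. $x$.
\end{thm}

\begin{corollary}
Under the same assumptions, $T_\e(1)(x)$ has no finite limit as $\e\to0$, for $\mu$-a.e. $x$. If $K$ is a CZ kernel, the truncated operators are not uniformly bounded in $L^2(\mu\lfloor F)$ for any set $F$ with $\mu(F)>0$.
\end{corollary}

The second assertion follows because boundedness in $L^2(\mu\lfloor F)$ makes the maximal singular integral of every finite measure finite a.e. on $F$, see \cite{NTV1}.

We shall deduce the theorem from a special case. Let $\Y$ be an $SO(d)$-irreducible space of complex harmonic polynomials, homogeneous of degree $k$. For $d\ge3$ it consists of all such polynomials, and for $d=2$ it is spanned by $z^k$ or by $\bar z^k$. These spaces are pairwise inequivalent and their sum is dense in $L^2(S^{d-1})$. Given $\tau\in\R$, a \emph{kernel of level} $j\in\Z$ is a smooth function on $\Rd\setminus\{0\}$ which is homogeneous of degree
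$$\gamma=j-s+i\tau.$$
The space $\{Y(z)|z|^{\gamma-k}:Y\in\Y\}$ is called an \emph{elementary family} of level $j$ and degree $k$. A kernel $K$ is \emph{tame} on $\nu$ if
$$\sup_{0<r<1}\Big|\int\big(K\cdot(\eta_r-\eta_1)\big)(x-y)\,d\nu(y)\Big|<\infty\qquad\text{for every }x\in\spt\nu.$$
A family is tame if all its members are.

\begin{pr}\label{core}
Let $\tau\in\R$. If $\tau=0$ and $s$ is an integer, assume that $\mu$ is uniform. Then no elementary family of level $0$ is tame on a measure of $\T$.
\end{pr}

The proposition is proved in Section \ref{sec:core}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $T^*(1)\le M$ on a compact set $F\subset J$ with $\mu(F)>0$. In each case we find an elementary family of level $0$ which is tame on a measure of $\T$.

(a) Let $F'\subset F$ be the set of density points of $F$. Choose a conical point $x$ which satisfies Lemma \ref{tangent}(i), and Lemma \ref{dense} for $F'$. Take $r_n$ and $\nu\in\T$ as in \eqref{blow}. By periodicity, we may assume that $r_n^sK(r_n\,\cdot)$ converges locally uniformly off the origin to a dilate $K_\infty$ of $K$.

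Let $g\in\Gamma$ with $g(x)\in F'$, and put $A=g'(x)$. By \eqref{chain} and the density of $F$ at $g(x)$, we have $(\mu\lfloor F)_{g(x),r_n}\to A_\#\nu$. So every point of $\spt A_\#\nu$ is a limit of points of $(F-g(x))/r_n$. Since smooth truncations are averages of sharp ones, we obtain in the limit
$$\Big|\int\big(K_\infty^A\cdot(\eta_r-\eta_R)\big)(u-y)\,d\nu(y)\Big|\le2M,\qquad u\in\spt\nu,\quad 0<r<R.$$
By density and continuity this holds for all $A\in G$. The kernel $K_\infty^A$ depends only on the class of $A$ in the compact group $G/\lambda^{\Z}$. Expand $|z|^sK_\infty(z)$ in spherical harmonics and in a Fourier series in $\log|z|$. We see that $K_\infty$ has a nonzero component in some elementary family $W$ of level $0$, with $\tau\in2\pi\Z/\log\lambda$. This component and its rotations span $W$, and they are integrals of $K_\infty^A$ against continuous functions on $G/\lambda^\Z$. Hence $W$ is tame on $\nu$.

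(b) For an odd CZ kernel $N$, a measure $\nu\in\M$ and a compactly supported Lipschitz function $f$ with $\int f\,d\nu=0$, put
$$\Lambda(N,\nu,f)=\lim_{r\to0,\ R\to\infty}\iint f(u)\big(N\cdot(\eta_r-\eta_R)\big)(u-y)\,d\nu(y)\,d\nu(u).$$
Antisymmetrization shows that the scales below $r$ contribute $O(r)$. The scales above $R$ contribute $O(R^{-\alpha})$ because $f$ has mean zero. Hence the limit exists. For the same reason $\Lambda$ is jointly continuous when the measures converge in $\M$, the kernels converge locally uniformly with bounded CZ constants, and the functions converge uniformly with bounded supports and Lipschitz constants. We call $\nu$ \emph{reflectionless} for $N$ if $\Lambda(N,\nu,f)=0$ for all such $f$.

Since $K$ is singular, there are $r_n\to0$ such that $K_n=r_n^sK(r_n\,\cdot)$ converges to an odd CZ kernel $K_\infty\ne0$.

\emph{Step 1. At a.e. $x\in F$, every subsequential limit of $\mu_{x,r_n}$ is reflectionless for $K_\infty$.} Let $\delta=\dist(\cdot,F)$ and
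$$\tilde K(u,y)=K(u-y)\,\eta\Big(\frac{4|u-y|}{\delta(u)+\delta(y)}\Big).$$
This kernel is antisymmetric. It vanishes for $|u-y|\le\delta(u)/8$ and equals $K(u-y)$ for $|u-y|\ge\delta(u)$. If $t=\max\{\e,\delta(u)\}$ and $u'\in F$ is nearest to $u$, then
$$\int_{|u-y|>\e}\tilde K(u,y)\,d\mu(y)=T_t(1)(u)+O(1)=T_t(1)(u')+O(1).$$
So these functions are uniformly bounded. A weak-$*$ limit point $h\in L^\infty(\mu)$ as $\e\to0$ satisfies
\begin{equation}\label{weak}
\int fh\,d\mu=\frac12\iint\tilde K(u,y)\big(f(u)-f(y)\big)\,d\mu(y)\,d\mu(u)
\end{equation}
for all Lipschitz $f$. Let $F'\subset F$ be the set of density points of $F$ which are Lebesgue points of $h$. Let $x\in F'$, and suppose that $\mu_n=\mu_{x,r_n}\to\nu$ along a subsequence. Given $f$ with $\int f\,d\nu=0$, subtract small multiples of a fixed bump function to get $f_n\to f$ with $\int f_n\,d\mu_n=0$. By the lower bound in Lemma \ref{nonflat}(iii), $\delta=o(r_n)$ on $J\cap B(x,Rr_n)$ for every $R$. So after rescaling, $\tilde K$ and $K$ differ in \eqref{weak} only at pairs of points at distance $o(1)$. Therefore
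$$\Lambda(K_n,\mu_n,f_n)=\int f_n(u)\big(h(x+r_nu)-h(x)\big)\,d\mu_n(u)+o(1)=o(1),$$
and $\Lambda(K_\infty,\nu,f)=0$.

\emph{Step 2. Some $\nu\in\T$ is reflectionless for an odd elementary family.} Choose $x\in J$ satisfying Lemma \ref{tangent}(i), and Lemma \ref{dense} for $F'$. As $\mu$ is uniform, $\mu_{x,r_n}\to\nu\in\T$ along a subsequence. By \eqref{chain} and Step 1, $\nu$ is reflectionless for $K_\infty^A$ for a dense set of $A$, and hence for all $A\in G$. Choose $\Y$ in which $K_\infty$ has a nonzero angular component; its degree is odd. Integrate over $SO(d)$ against matrix coefficients of $\Y$. We obtain a bounded uniformly continuous function $\kappa\not\equiv0$ such that $\nu$ is reflectionless for all the kernels
$$\kappa(t+\log|z|)\,Y(z/|z|)\,|z|^{-s},\qquad t\in\R,\quad Y\in\Y.$$
Beurling's theorem \cite{B} states that, for any such $\kappa$, some character $e^{i\tau t}$ is the locally uniform limit of a uniformly bounded sequence of linear combinations of translates of $\kappa$. Convolve this sequence with a test function which does not annihilate the character, so that it also becomes uniformly Lipschitz. By the continuity of $\Lambda$, the measure $\nu$ is reflectionless for every $N=Y(z/|z|)|z|^{-s+i\tau}$ with $Y\in\Y$.

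\emph{Step 3. These kernels are tame on $\nu$.} Let $x\in\spt\nu$. By Lemma \ref{nonflat}(iii), for $r\le1$ there is $f_r\ge0$ supported in $B(x,r)$, with $\int f_r\,d\nu=1$ and Lipschitz constant at most $Cr^{-s-1}$. In the pairing with $f_r$, the scales below $r$ contribute $O(1)$ by antisymmetry. In the remaining scales the variable $u$ can be replaced by $x$ with an error $O(1)$. Thus
$$0=\Lambda(N,\nu,f_r-f_1)=\int\big(N\cdot(\eta_r-\eta_1)\big)(x-y)\,d\nu(y)+O(1).$$

In both cases we have contradicted Proposition \ref{core}.
\end{proof}

\section{Kernels of complex homogeneity and their potentials}\label{sec:core}
Fix $\tau\in\R$. We speak of the \emph{resonant case} when $\tau=0$ and $s$ is an integer, and then we assume that $\mu$ is uniform.

For a kernel $K$ of level $j$ and $e\in\Rd$, define a kernel of level $j+1$ by
$$L_eK(z)=2(\gamma+s)(e\cdot z)K(z)-|z|^2\partial_eK(z).$$
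Let $K=Y|z|^{\gamma-k}$, with $Y$ harmonic of degree $k$. Then $(e\cdot z)Y=Y^++|z|^2Y^-$, where $Y^\pm$ are harmonic of degrees $k\pm1$, $\partial_eY=(2k+d-2)Y^-$, and $Y^-=0$ if $k=0$. A direct computation gives
\begin{align}
\partial_eK&=(\gamma-k)\,Y^+|z|^{\gamma-k-2}+(\gamma+k+d-2)\,Y^-|z|^{\gamma-k},\label{D}\\
L_eK&=(\gamma+2s+k)\,Y^+|z|^{\gamma-k}+(\gamma+2s-k-d+2)\,Y^-|z|^{\gamma-k+2}.\label{L}
\end{align}
Outside the resonant case none of the four coefficients vanishes. We shall use repeatedly that a closed rotation invariant space of kernels of a given level contains the harmonic components of its members.

For $K$ of level $j\ge0$ and $\sigma\in\M$ define the potential
$$U_K\sigma(x)=\int\Big(K(x-y)-\eta_1(y)\sum_{|\beta|\le j}\frac{\partial^\beta K(-y)}{\beta!}x^\beta\Big)\,d\sigma(y).$$
The integrand is $O(|y|^{-s-1})$ at infinity. The potential is locally integrable, has polynomial growth in the mean, and is smooth off $\spt\sigma$. For $j\ge1$ it is of class $C^{j-1}$, and $\partial_eU_K\sigma=U_{\partial_eK}\sigma$ for $j\ge2$. Modulo polynomials of degree at most $j$,
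\begin{equation}\label{scale}
U_K(\sigma_{p,r})(x)=r^{-j-i\tau}\,U_K\sigma(p+rx).
\end{equation}

\begin{lm}\label{pot}
\begin{enumerate}
\item[(i)] Let $j\ge1$, $\sigma_n\in\M$ and $\sigma_n\to\sigma\in\T$. Then $U_K\sigma_n\to U_K\sigma$ locally uniformly. Suppose that $q_n$ are polynomials of degree at most $j$ and that $U_K\sigma_n-q_n\to0$ uniformly on $\spt\sigma_n\cap B(0,R)$ for every $R$. Then $q_n$ converges to a polynomial which agrees with $U_K\sigma$ on $\spt\sigma$.
\item[(ii)] Let $\sigma$ be a difference of two measures in $\M$. Suppose that for every $\xi\ne0$ there is a kernel $K$ of nonnegative level such that $\widehat K(\xi)\ne0$ and $U_K\sigma$ is a polynomial Lebesgue a.e. Then $\sigma=0$.
\end{enumerate}
\end{lm}
\begin{proof}
(i) The growth condition makes the integrals near $x$ and near infinity uniformly small, which gives the convergence of the potentials. Every point of $\spt\sigma$ is a limit of points of $\spt\sigma_n$. By Lemma \ref{nonflat}(i), a polynomial of degree at most $j$ is determined by its values on a suitable finite subset of $\spt\sigma$. The claim follows.

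(ii) If $\hat f\in C_c^\infty(\Rd\setminus\{0\})$, all moments of $f$ vanish, and Fubini's theorem gives
$$0=\int f(-x)U_K\sigma(x)\,dx=\int(K*f)(-y)\,d\sigma(y).$$
Since $\widehat K$ is smooth off the origin, $\hat\sigma$ is supported at the origin. So $\sigma$ has a polynomial density, which is zero because $s<d$.
\end{proof}

Given an elementary family of level $j\ge0$, let $\K$ be the vector kernel formed by a basis which is orthonormal on the unit sphere. Then $\K^A=\rho(A)\K$, where $\rho$ is a smooth matrix representation of $G$, unitary if $j=0$. For a compactly supported measure $\sigma$ with $s$-growth, consider
$$\int(\K\eta_r)(x-y)\,d\sigma(y)\qquad\text{as }r\to0.$$
If this vector stays bounded, let $P\sigma(x)$ be the centre of the smallest ball containing its limit points. This is a Borel function of $x$. For $j\ge1$ it is just the convergent integral. For a conformal map $\psi$ defined near $\spt\sigma$ and $x$, put
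$$\K_\psi(x,y)=\K\big(\psi'(x)^{-1}(\psi(x)-\psi(y))\big)\frac{|\psi'(y)|^s}{|\psi'(x)|^s}.$$
Then
\begin{equation}\label{cov}
\rho(\psi'(x))^{-1}P(\psi_\#\sigma)(\psi(x))=P\sigma(x)+\int\big(\K_\psi(x,y)-\K(x-y)\big)\,d\sigma(y),
\end{equation}
and each side is defined when the other is. For $j\ge1$ this is a change of variables. For $j=0$ the last integrand is $O(|x-y|^{1-s})$. Moreover $\eta_r(\psi(x)-\psi(y))-\eta_{r/|\psi'(x)|}(x-y)$ is $O(r)$ and vanishes unless $|x-y|\approx r$. So \eqref{cov} holds for the sets of limit points, and it holds for their centres because $\rho$ is unitary.

From now on we suppose, for a contradiction, that an elementary family $W$ of level $0$ and degree $k$ is tame on some measure of $\T$. In the resonant case we choose $k$ as small as possible. A \emph{cutoff} is a smooth compactly supported function with values in $[0,1]$.

\begin{lm}\label{livsic}
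There is $\nu\in\T$, with a chart $\phi$, such that for the vector kernel $\K$ of $W$ and every cutoff $\chi$ supported in $V=\phi(B_0)$, the function
\begin{equation}\label{bal}
P(\chi\nu)+U_\K\big((1-\chi)\nu\big)
\end{equation}
is $\nu$-a.e. constant on the interior of $\{\chi=1\}$.
\end{lm}
\begin{proof}
Applying \eqref{cov} to a chart of the measure on which $W$ is tame, we see that $P\mu$ is defined on $J\cap B_0$. Choose a conical point $x\in B_0$ which satisfies Lemma \ref{tangent}(i) and at which $P\mu$ is approximately continuous. Take $\mu_n=\mu_{x,r_n}\to\nu$ and $\phi_n\to\phi$ as in \eqref{blow}. Let $y\in J\cap B_0$, with $\chi=1$ near $\phi(y)$. For large $n$,
$$r_n^{-i\tau}P\mu(g_n(y))=P\mu_n(\phi_n(y))=\big[P(\chi\mu_n)+U_\K((1-\chi)\mu_n)\big](\phi_n(y))+c_n,$$
where $c_n$ does not depend on $y$. By \eqref{approx}, the left side differs from a constant by a function which tends to $0$ in measure. Since $\chi\mu_n=(\phi_n)_\#((\chi\circ\phi_n)\mu)$, formula \eqref{cov} shows that $P(\chi\mu_n)(\phi_n(y))\to P(\chi\nu)(\phi(y))$. The second term in the bracket converges because $\mu_n\to\nu$. So the bracket tends to \eqref{bal}, which must be a.e. constant.
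\end{proof}

We fix these $\nu$, $\phi$ and $V$. The maps $\phi g\phi^{-1}:V\to V$ with $g\in\cS_0$ are symmetries of $\nu$.

\begin{lm}\label{nonaffine}
For some $g\in\cS_0$ the map $\phi g\phi^{-1}$ is not affine.
\end{lm}
\begin{proof}
Suppose that all these maps are affine. Let $a$ be one of them, extended to $\Rd$. We first show that $\nu'=(a^{-1})_\#\nu$ equals $\nu$.

The measure $\nu'$ agrees with $\nu$ on $V$ and inherits the property in Lemma \ref{livsic}. Put $\sigma=\nu-\nu'$. The function $U_\K\sigma$ is real analytic off $\spt\sigma$ and locally constant on $V\cap\spt\nu$. By Lemma \ref{nonflat}(i) it is constant on $V$.

Consider first the non-resonant case, and translate so that $0\in V$. All derivatives of positive order of the kernels of $W$ then integrate to zero against $\sigma$. By \eqref{D}, their span contains $Y(y)|y|^{-s+i\tau-k-2n-2l}$ for all $n\ge1$ and all harmonic $Y$ of degree $l\ge0$. Hence the image of the finite complex measure $|y|^{-s+i\tau-k-2}\sigma$ under $y\mapsto y/|y|^2$ annihilates all polynomials. It has compact support, so $\sigma=0$.

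In the resonant case, $s\le d-1$ and $\mu$ is uniform. By Lemma \ref{nonflat}(iii), the set $E=\spt\nu\cup\spt\nu'$ has locally finite $\h^{d-1}$ measure and is purely $(d-1)$-unrectifiable. Its complement is connected. Otherwise a component would be a set of locally finite perimeter whose reduced boundary is a rectifiable subset of $E$ of positive $\h^{d-1}$ measure, see \cite[4.5]{F}. So $U_\K\sigma$ is constant off $E$. The Fourier transform of $Y|z|^{-k-s}$ is a nonzero multiple of $Y|\xi|^{s-d-k}$, and the polynomials of $\Y$ have no common zero off the origin. Lemma \ref{pot}(ii) gives $\sigma=0$.

Thus all the maps $a$ belong to the closed group $\Sigma$ of similarities which satisfy $a_\#\nu=\nu$. As $B_0$ contains two conical points, two of these maps, $a_1$ and $a_2$, are contractions with different fixed points. Put the origin at the fixed point of $a_1$, and choose $n_i\to\infty$ with $a_1^{n_i}/|a_1|^{n_i}\to I$. Then $a_1^{n_i}aa_1^{-n_i}$ tends to the linear part of $a$. Since $\mu$ is not arithmetic, $\Sigma\supset G$. It follows that $\Sigma$ contains the translation by $a_2(0)\ne0$, and hence all translations. So $\nu$ is a nonzero multiple of Lebesgue measure, which is impossible for $s<d$.
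\end{proof}

Fix a non-affine symmetry $\psi:V\to V$ of $\nu$, with $b$ as in \eqref{second}. By Lemma \ref{nonflat}(i) there is $p\in V\cap\spt\nu$ with $b(p)\ne0$.

For $j\ge1$, let $\V_j$ be the space of kernels $K$ of level $j$ such that, for every $\sigma\in\T$, the potential $U_K\sigma$ agrees on $\spt\sigma$ with a polynomial $q$ of degree at most $j$. This polynomial is unique, and we write
$$u_K^\sigma=U_K\sigma-q.$$
The space $\V_j$ is closed in the topology of $C^\infty(S^{d-1})$, and it is rotation invariant by Lemma \ref{tangent}(ii). The next lemma is the heart of the proof.

\begin{lm}\label{raise}
Let $j=0$ and $W'=W$, or let $j\ge1$ and let $W'\subset\V_j$ be an elementary family. Then $L_eK\in\V_{j+1}$ for all $K\in W'$ and $e\in\Rd$.
\end{lm}
\begin{proof}
Let $\K$ be the vector kernel of $W'$. Let $\chi$ be a cutoff supported in a small ball around $p$, with $\chi=1$ near $p$, and put $\omega=\chi\nu$. Then $\psi_\#\omega=(\chi\circ\psi^{-1})\nu$. The functions $P\omega$ and $P(\psi_\#\omega)$ agree $\nu$-a.e. with smooth functions near $p$ and $\psi(p)$, respectively. This follows from Lemma \ref{livsic} if $j=0$ and from the definition of $\V_j$ if $j\ge1$. By \eqref{cov}, the continuous function
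$$\int\big(\K_\psi(x,y)-\K(x-y)\big)\,d\omega(y)$$
agrees with a smooth function on $\spt\nu$ near $p$.

Put $z=x-y$ and $b=b(x)$. By \eqref{second},
\begin{align*}
\psi'(x)^{-1}(\psi(x)-\psi(y))&=z-2(b\cdot z)z+|z|^2b+O(|z|^3),\\
|\psi'(y)|^s/|\psi'(x)|^s&=1-2s\,b\cdot z+O(|z|^2).
\end{align*}
The function $|z|^{-\gamma}\K_\psi$ is smooth in $(x,|z|,z/|z|)$ up to $|z|=0$. Taylor's formula in $|z|$ and Euler's identity give
$$\K_\psi(x,y)-\K(z)=-L_{b(x)}\K(z)+R(x,y),\qquad|\partial_x^\beta R(x,y)|\le C_\beta|z|^{j+2-s-|\beta|}.$$
So $\int R(\cdot,y)\,d\omega(y)$ is of class $C^{j+1}$. Let $K\in W'$ and $N_i=L_{e_i}K$, where $e_1,\dots,e_d$ is the standard basis. We conclude that there is $f\in C^{j+1}$ with
\begin{equation}\label{gain}
\sum_{i=1}^db_i(x)\int N_i(x-y)\,d\omega(y)=f(x)\qquad\text{for }x\in\spt\nu\text{ near }p.
\end{equation}

Let $\sigma\in\T$. By Lemma \ref{tangent}(iii), $\omega_n=\omega_{p_n,r_n}\to\sigma$ for some $p_n\to p$ and $r_n\to0$. By the definition of the potential,
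$$\int N_i(p_n+r_nx-y)\,d\omega(y)=r_n^{j+1+i\tau}\,U_{N_i}\omega_n(x)+Q_{i,n}(r_nx),$$
where
$$Q_{i,n}(v)=\sum_{|\beta|\le j+1}\frac{v^\beta}{\beta!}\int(\eta_{r_n}\partial^\beta N_i)(p_n-y)\,d\omega(y).$$
The coefficients of $Q_{i,n}$ are $O(\log(1/r_n))$. For $|v|\le Cr_n$, the product $b_i(p_n+v)Q_{i,n}(v)$ therefore differs from its Taylor polynomial of degree $j+1$ by $O(r_n^{j+2}\log(1/r_n))$. Likewise $f(p_n+v)$ differs from its Taylor polynomial by $o(r_n^{j+1})$. Dividing \eqref{gain} by $r_n^{j+1+i\tau}$, we find polynomials $q_n$ of degree at most $j+1$ such that
$$\sum_ib_i(p_n+r_nx)\,U_{N_i}\omega_n(x)=q_n(x)+o(1)$$
uniformly for $x\in\spt\omega_n$ in any fixed ball. The left side equals $U_{L_{b(p)}K}\,\omega_n(x)+o(1)$. Since $\sigma$ was arbitrary, Lemma \ref{pot}(i) gives $L_{b(p)}K\in\V_{j+1}$. As $b(p)\ne0$, and both $W'$ and $\V_{j+1}$ are rotation invariant, the lemma follows.
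\end{proof}

\begin{lm}\label{lower}
If $j\ge2$ and $K\in\V_j$, then $\partial_eK\in\V_{j-1}$ and $\partial_eu_K^\sigma=u_{\partial_eK}^\sigma$ for all $e\in\Rd$ and $\sigma\in\T$.
\end{lm}
\begin{proof}
Let $E$ be the image of $J\cap B_0$ under a chart of $\sigma$. The $C^1$ function $u_K^\sigma$ vanishes on $E$. By Lemma \ref{nonflat}(ii) its gradient vanishes on a dense subset of $E$, and so on all of $E$. Hence $U_{\partial_eK}\sigma$ agrees on $E$ with a polynomial of degree at most $j-1$. Blowing up at a point of $E$, and using Lemma \ref{tangent}(iii), \eqref{scale} and Lemma \ref{pot}(i), we get $\partial_eK\in\V_{j-1}$. Finally, $\partial_eu_K^\sigma-u_{\partial_eK}^\sigma$ is a polynomial which vanishes on $E$, so it is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
\emph{The resonant case.} Let $W$ be tame on $\sigma\in\T$. By Lemma \ref{nonflat}(iii), for every $x\in\spt\sigma$ and every unit vector $e$,
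\begin{equation}\label{div}
\int_{B(x,1)}\frac{|(y-x)\cdot e|}{|y-x|^{s+1}}\,d\sigma(y)=\infty,
\end{equation}
because the integrals over $B(x,r)$ do not tend to zero with $r$. This excludes $k=0$.

Suppose that $k=1$. Since $\sigma$ is regular of dimension $s<d$, there is an open ball disjoint from $\spt\sigma$ with a point $x\in\spt\sigma$ on its boundary. If $e$ is the outer normal at $x$, then $(y-x)\cdot e\ge-C|y-x|^2$ on $\spt\sigma$. So the negative part of $(y-x)\cdot e/|y-x|^{s+1}$ is integrable near $x$, and tameness contradicts \eqref{div}.

Hence $k\ge2$. The last coefficient in \eqref{L} is $s-k-d+2\ne0$, so by Lemma \ref{raise} the space $\V_1$ contains an elementary family $W'$ of degree $k-1$. Let $N\in W'$ and fix $x\in\spt\sigma$. For $x'\in\spt\sigma\cap B(x,r)$ and $r<1$, Taylor's formula and the growth condition give
$$0=u_N^\sigma(x')-u_N^\sigma(x)=(x'-x)\cdot\int\big((\eta_r-\eta_1)\nabla N\big)(x-y)\,d\sigma(y)+O(r).$$
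By Lemma \ref{nonflat}(iii), the real and imaginary parts of the integral stay bounded as $r\to0$. So all the kernels $\partial_eN$ are tame on $\sigma$. The last coefficient in \eqref{D} for $N$ is $k+d-2-s\ne0$. Thus the span of these kernels contains an elementary family of level $0$ and degree $k-2$, contradicting the minimality of $k$.

\emph{The non-resonant case.} By Lemma \ref{raise} and \eqref{L}, the radial kernel of level $m$ belongs to $\V_m$ for all large $m\equiv k\pmod2$. By Lemma \ref{lower} and \eqref{D}, this holds for all $m\ge1$ of that parity. Differentiating $l$ times, we see that for $j\geq 1$ the space $\V_j$ contains all elementary families of degree $l\equiv j+k\pmod 2$. Since it is closed,
\begin{equation}\label{all}
\V_j\text{ contains every kernel of level $j$ and parity }(-1)^{j+k}.
\end{equation}
The degrees $\gamma$ are not integers. So the Fourier transform is a parity preserving bijection between the smooth homogeneous functions on $\Rd\setminus\{0\}$ of degree $\gamma$ and those of degree $-d-\gamma$, see \cite[Sections 3.2 and 7.1]{Ho}.

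Fix a unit vector $\xi_0$ and let $\mathcal D=\{e:e\cdot\xi_0>\frac9{10}|e|\}$. Choose $K$ of level $1$ and parity $(-1)^{k+1}$ such that $\widehat K(\xi_0)\ne0$ and $\widehat K$ vanishes outside $\mathcal D\cup-\mathcal D$. We show in three steps that $u_K^\sigma\equiv0$ for all $\sigma\in\T$.

\emph{Step 1. If $x,x+e\in\spt\sigma$ and $e\in\mathcal D$, then $u_K^\sigma=0$ on the segment $[x,x+e]$.} On the support of $\widehat K$ we have $|\xi\cdot e|\ge\frac12|\xi||e|$. Dividing $\widehat K$ by $(i\xi\cdot e)^n$, we obtain kernels $K_n$ of level $n+1$ with $K_0=K$ and $\partial_eK_n=K_{n-1}$. By \eqref{all}, $K_n\in\V_{n+1}$. The functions $v_n(t)=u_{K_n}^\sigma(x+te)$ vanish at $0$ and at $1$, and $v_n'=v_{n-1}$ by Lemma \ref{lower}. Repeated integration by parts gives $\int_0^1t^lv_0(t)\,dt=0$ for all $l\ge0$. Hence $v_0=0$ on $[0,1]$.

In the next two steps, let $\omega\in\T$, let $x_0\in\spt\omega$ be a point in the image of a chart of $\omega$, and let $x_1\ne x_0$ be another point of $\spt\omega$. By Lemma \ref{tangent}(ii) we can prescribe the vector $x_1-x_0$ arbitrarily. Given $\sigma\in\T$, Lemma \ref{tangent}(iii) provides $p_n\to x_0$ and $r_n\to0$ with $\omega_{p_n,r_n}\to\sigma$. By \eqref{scale} and Lemma \ref{pot}(i),
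\begin{equation}\label{limit}
r_n^{-1-i\tau}u_K^\omega(p_n+r_n\,\cdot)\to u_K^\sigma\quad\text{locally uniformly}.
\end{equation}

\emph{Step 2. For every $\sigma\in\T$, $u_K^\sigma=0$ on $\spt\sigma+\mathcal D$.} Let $x\in\spt\sigma$ and $e\in\mathcal D$, and take $x_1-x_0=e$. Choose $y_n\in\spt\omega_{p_n,r_n}$ with $y_n\to x$. By Step 1, for large $n$ the left side of \eqref{limit} vanishes on the segment from $y_n$ to $(x_1-p_n)/r_n$. These segments converge to the ray $x+\R_+e$.

\emph{Step 3. For every $\sigma\in\T$, $u_K^\sigma\equiv0$.} Now take $x_0-x_1\in\mathcal D$. By Step 2, $u_K^\omega$ vanishes on $x_1+\mathcal D$, which is a neighbourhood of $x_0$. The claim follows from \eqref{limit}.

Thus $U_K\nu$ is a polynomial on all of $\Rd$. Since $\xi_0$ was arbitrary, Lemma \ref{pot}(ii) gives $\nu=0$, a contradiction.
\end{proof}

\section{Self conformal sets, Julia sets and limit sets}\label{sec:ex}
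As before, all maps preserve orientation. Lines and hyperplanes count as circles and spheres.

\begin{corollary}\label{examples}
Let $J\subset\Rd$ be a compact set of Hausdorff dimension $s\in(0,d)$, and let $\mu=\h^s\lfloor J$. Assume that one of the following holds.
\begin{enumerate}
\item[(i)] $J$ is the limit set of a finite conformal iterated function system with the open set condition, and no nonempty relatively open subset of $J$ lies in a real analytic hypersurface. Moreover, the system is not conformally conjugate to a system of similarities whose linear parts lie in a proper closed subgroup of $G$.
\item[(ii)] $J\subset\C$ is the Julia set of a hyperbolic rational map and is not contained in a circle.
\item[(iii)] $J$ is the limit set of a convex cocompact Kleinian group and is not contained in a sphere of dimension $d-1$.
\end{enumerate}
Then $T^*(1)=\infty$ $\mu$-a.e. for every singular kernel which is periodic or is an odd CZ kernel. For periodic kernels the same holds if $J$ is the Apollonian gasket.
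\end{corollary}
\begin{proof}
In cases (i)--(iii) the measure $\mu$ is Ahlfors--David regular, see \cite{PRSS,S1,S2}. We check that it is a uniform, non-arithmetic conformal fractal measure.

(i) Let the maps $S_1,\dots,S_N$ be defined on the connected open set $U$. By \cite{PRSS} the open set in the open set condition can be chosen to meet $J$. Take $B_0$ inside it, and let $\cS$ consist of all compositions $S_w$. These are symmetries on $B_0$, and uniformity follows from bounded distortion. Suppose that $\phi$ and $H$ show $\mu$ to be arithmetic. Choose $w$ with $S_w(U)\subset B_0$, and put $\Phi=\phi S_w$, $a=\phi S_w\phi^{-1}$ and $a_i=\phi S_wS_i\phi^{-1}$. Then $\Phi S_i=a_ia^{-1}\Phi$ on $B_0$, and hence on $U$. This is a conjugacy of the excluded kind.

(ii) Let $B_0$ be a small disc centred on $J$, and let $\cS$ consist of the inverse branches of the iterates of the map $f$. Uniformity follows from expansion, Koebe's distortion theorem and the density of backward orbits in $J$. If a nonempty relatively open subset of a Julia set lies in a smooth curve, then the Julia set lies in a circle \cite{ES}. So $\mu$ is a conformal fractal measure.

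Suppose that it is arithmetic. Take branches $g_1,g_2$ of $f^{-n_1},f^{-n_2}$ with disjoint images which are relatively compact in $B_0$. The maps $a_i=\phi g_i\phi^{-1}$ are non-commuting affine contractions. The identity $\Phi=f^{n_1}\Phi a_1$ extends $\Phi=\phi^{-1}$ meromorphically to $\C$, and
$$\Phi(a_1a_2)^{-1}=f^{n_1+n_2}\Phi=\Phi(a_2a_1)^{-1}.$$
Since $a_1a_2$ and $a_2a_1$ differ by a nontrivial translation, $\Phi$ is periodic. By Ritt's theorem \cite{Ri}, a rational map with a periodic Poincar\'e function is a Latt\`es map or is conjugate to a power map or, up to sign, to a Chebyshev polynomial. Then $J$ is the whole sphere or lies in a circle, a contradiction.

(iii) Let $B_0$ be a small ball centred on $J$, and let $\cS$ consist of the group elements with no pole in $B_0$. Every ball centred on $J$ contains $g(B_0)$ for some $g\in\cS$. By bounded distortion, conical limit points are therefore conical in our sense, and convex cocompactness gives uniformity. If a relatively open piece of $J$ lies in a smooth hypersurface, choose a loxodromic element with attracting fixed point in this piece. Make it linear by a M\"obius change of coordinates and apply its negative powers. This shows that $J$ lies in a sphere, which is excluded.

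Finally, take loxodromic $g_1,g_2\in\cS_0$ with disjoint images which are relatively compact in $B_0$. By discreteness their repelling fixed points are different. If $\phi g_i\phi^{-1}$ is affine, then $\phi$ is a M\"obius map with pole at the repelling fixed point of $g_i$; for $d=2$ this uses the uniqueness of the Koenigs linearization. This cannot hold for both values of $i$, so $\mu$ is not arithmetic.

The Apollonian gasket is the limit set of a geometrically finite group with cusps of rank one, and $1<s<2$. By \cite{S2}, $\mu$ is a positive multiple of the Patterson--Sullivan measure and satisfies $\mu(B(x,r))\le Cr^s$. All but countably many limit points are conical. The argument for (iii) applies except for uniformity, and Theorem \ref{main}(a) does not need uniformity here.
\end{proof}

\begin{rem}\label{sharp}
The geometric hypotheses cannot be dropped. On a circle every smooth odd homogeneous kernel is bounded. If $E\subset\R$ is a sufficiently thin central Cantor set, the arithmetic set $E\times E$ has no piece in a smooth curve, but its differences omit an arc of directions. A homogeneous kernel supported on these directions defines the zero operator. Less degenerate arithmetic examples are given in \cite{C,D}.

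Nor can the conclusion $K(z)=o(|z|^{-s})$ for bounded odd kernels be improved to a rate. A kernel with $\int_0^1\sup_{|z|=r}|K(z)|\,r^{s-1}dr<\infty$ which is a sum of smooth odd bumps at dyadic scales defines a bounded operator on $L^2(\mu)$. If the scales are sparse enough, $|z|^s|K(z)|$ tends to zero along them as slowly as we please.
\end{rem}

\end{document}
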